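# Stability of the Dirichlet spectrum in the Faber–Krahn inequality: uniformity in the index and its optimal power

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge2$. Let $B_r\subset\mathbb R^n$ be the ball of radius $r$ centred at $0$, let $B=B_1$, and let $\Omega$ be an open set with $|\Omega|=|B|$. Write $\lambda_k(\Omega)$ for the Dirichlet eigenvalues and $\mu_k=\lambda_k(B)$. Let $w_\Omega\in H^1_0(\Omega)$ solve $-\Delta w_\Omega=1$, and let $T(\Omega)=\int w_\Omega$. The Faber–Krahn and Saint-Venant deficits are
$$\varepsilon(\Omega)=\lambda_1(\Omega)/\mu_1-1,\qquad \delta(\Omega)=T(B)-T(\Omega).$$
Constants $c,C$ depend only on $n$ unless stated otherwise. The Kohler-Jobin inequality says that $B$ minimises $T\lambda_1^{(n+2)/2}$, and it gives
$$\lambda_1(\Omega)\,\delta(\Omega)\le C\varepsilon(\Omega).\tag{1.1}$$

### Known results

Bertrand and Colbois [BC] proved $|\lambda_k(\Omega)-\mu_k|\le C_{n,k}\,\varepsilon^{1/(80n)}$ for small $\varepsilon$. Mazzoleni and Pratelli [MP] improved the exponent. The best results I know are those of Bucur, Lamboley, Nahon and Prunier [BLNP].

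Let $\mathcal C_n(k)$ be the smallest constant such that, for all $\Omega$,
$$|\lambda_k(\Omega)-\mu_k|\le \mathcal C_n(k)\,\lambda_1(\Omega)^{1/2}\big(\lambda_1(\Omega)-\mu_1\big)^{1/2}.$$
They prove the following.

* $\mathcal C_n(k)\le Ck^{2+4/n}$. The power $1/2$ of the deficit is optimal when $\mu_k$ is multiple.
* Let $\mu_k=\dots=\mu_{k+M-1}$ have multiplicity exactly $M$. Let $g_k$ be the minimum of $1$ and the distance from $\mu_k$ to the rest of the spectrum of $B$. Then
$$\Big|\sum_{i=k}^{k+M-1}\big(\lambda_i(\Omega)-\mu_i\big)\Big|\le C\,\frac{k^{a}}{g_k}\,\varepsilon(\Omega),\tag{1.2}$$
with $a=4+8/n$ if $M=1$, and $a=6+10/n$ in general.

They leave open the optimal power of $k$ in $\mathcal C_n(k)$; see the discussion after their Theorem 1.1. Later work treats eigenfunctions and resolvents [AKN], the deficit of $\lambda_2$ [V], and computable constants in the quantitative Faber–Krahn inequality [GMR].

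For *convex* sets, a theorem of Melas gives a bound on $\lambda_k(\Omega)/\mu_k-1$ that is uniform in $k$ [BC, Corollaire 3.2]. I know of no such bound for general sets.

### New results

**Theorem A.** There is $\delta_0=\delta_0(n)>0$ such that, if $0<\delta\le\delta_0$ and $\delta(\Omega)\le\delta$, then for every $k\ge1$
$$\Big|\frac{\lambda_k(\Omega)}{\mu_k}-1\Big|\le C\min\Big\{\big(\delta\log\tfrac1\delta\big)^{1/n},\ k^{\frac12-\frac1n}\sqrt{\delta\log 2k}\Big\}.$$

By (1.1), one may take $\delta=C\varepsilon(\Omega)$. So the whole spectrum converges in ratio, uniformly in $k$, with no geometric assumption on $\Omega$.

**Theorem B.**

1. For all $k$, we have $\;c\,k^{2/n}\le \mathcal C_n(k)\le C\,k^{\frac12+\frac1n}\sqrt{\log 2k}$. In particular, **the optimal power of $k$ in the plane is $1$.**
2. In every dimension and for every $\eta>0$, the set $\{k:\mathcal C_n(k)>k^{2/n+\eta}\}$ has density zero. Thus **the optimal power is $2/n$ for almost all $k$.**
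3. For $k\ge2$, we have $\;\mathcal C_n(k)\ge c\sqrt k\,(\mu_k-\mu_{k-1})$. Hence $\mathcal C_n(k)\ge c\sqrt k$ for infinitely many $k$, and exceptional indices in part 2 do occur when $n\ge5$.

**Theorem C.** Inequality (1.2) holds with $k^a$ replaced by $Mk^{1+5/n}$. In particular it holds with $a=1+5/n$ if $M=1$, and with $a=2+3/n$ in general.

The proofs give the upper bounds in Theorem B in terms of $\lambda_1(\Omega)\sqrt{\delta(\Omega)}$, and Theorem C in terms of $\lambda_1(\Omega)\delta(\Omega)$. The stated forms follow from (1.1). Since $\lambda_1T\le|B|$, the torsional versions in [BLNP] improve in the same way. Theorem C needs no free boundary analysis beyond the quoted results of [BDV].

I do not determine the logarithmic factors. For $n\ge3$, the worst-case power of $k$ is only located in $[\max(\frac2n,\frac12),\frac12+\frac1n]$; part 3 links it to the largest gaps between Bessel zeros. The exponent $1/n$ in the uniform bound of Theorem A is optimal for $n=2$, and cannot exceed $2/n$ in general.

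## 2. Quoted facts

We use the Saint-Venant inequality, Talenti's bound $w_\Omega\le1/(2n)$, and the formula $T(O)=\max_{f\in H^1_0(O)}\int(2f-|\nabla f|^2)$. We also use the following.

**(F1)** For open sets $O$ of finite measure, $c(j/|O|)^{2/n}\le\lambda_j(O)\le Cj^{2/n}\lambda_1(O)$ (Li–Yau and Cheng–Yang; see [BLNP, §2]). Hence
$$|\lambda_k(\Omega)-\mu_k|\le Ck^{2/n}\lambda_1(\Omega).\tag{2.1}$$
This proves the upper bounds in Theorems B and C when $\delta(\Omega)>\delta_0$.

**(F2)** Weyl's law with remainder (Seeley, Pham The Lai): $\mu_j=c_nj^{2/n}+O(j^{1/n})$.

**(F3)** Let $(u_j)$ be an orthonormal eigenbasis of $B$. The spectral cluster bounds of Sogge [S] and, for gradients, Xu [X] give, for $y\ge1$,
$$\sum_{y\le\sqrt{\mu_j}\le y+1}u_j(x)^2\le Cy^{n-1}\min\{1,\ y^2(1-|x|)^2\}.$$

**(F4)** By [BDV, Main Theorem], $\inf_x|\Omega\,\triangle\,(B+x)|^2\le C\delta(\Omega)$. Let $U\subset B_R$ be open with $|U|=|B|$ and barycentre $x_U$, and put
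$$\alpha(U)=\int_{U\triangle(B+x_U)}\big|1-|x-x_U|\big|\,dx.$$
By [BDV, Theorem 4.3], $\alpha(U)\le C_{n,R}\,\delta(U)$ whenever $\alpha(U)\le c_{n,R}$.

**(F5)** The spectrum of $B$ splits into *blocks* $b=(\nu,p)$, with $\nu\in\frac n2-1+\mathbb N_0$ and $p\ge1$. The block $b$ has eigenvalue $\mu_b=j_{\nu,p}^2$, where $j_{\nu,p}>\nu$ is the $p$-th positive zero of $J_\nu$. Its dimension is $d_b\le C\mu_b^{(n-2)/2}$. Different blocks have different eigenvalues (Siegel), and at most $C\Lambda$ blocks have $\mu_b\le\Lambda$. For $\nu\ge\frac12$, consecutive zeros of $J_\nu$ are at least $\pi$ apart.

The function $e_b=\sum_{u_j\in b}u_j^2$ is radial. By Rellich's identity, $\sum_{u_j\in b}(\partial_ru_j)^2=2\mu_bd_b/|\partial B|$ on $\partial B$.

## 3. Geometry of sets with small deficit

Let $\delta>0$ satisfy $\delta(\Omega)\le\delta\le\delta_0$, with $\delta_0$ small. Put $q(x)=(1-|x|^2)/2$ on all of $\mathbb R^n$.

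**Lemma 1.** After a translation and a dilation by a factor $1+O(\delta)$, the set $\Omega$ contains a smooth open set $U\subset B_R$, with $R=R(n)$, such that $|U|=|B|$ and $|\Omega\setminus U|\le C\delta$. Moreover, if $W=nw_U$ is extended by zero and $H=W-q$, then
$$\int_{U\triangle B}|q|+\int_U\big(|\nabla H|^2+H^2\big)\le C\delta.\tag{3.1}$$

*Proof.* We first truncate, following [BDV, §5]. Put $w=w_\Omega$ and $\beta(r)=|\Omega\setminus B_r|$. By (F4) we may translate so that $\beta(1)\le C\sqrt\delta$. For bounded Lipschitz $\chi$,
$$\int|\nabla(\chi w)|^2=\int\chi^2w+\int|\nabla\chi|^2w^2 .$$
Let $\chi_r=\min\{1,(|x|-r)_+\}$. Then $\int|\nabla(\chi_rw)|^2\le C\beta(r)$. The Sobolev and Hölder inequalities give $\int\chi_rw\le C\beta(r)^{1+1/n}$.

Testing with $(1-\chi_{r+1})w$ and using the Saint-Venant inequality, we get
$$T(\Omega)-C\beta(r)^{1+1/n}\le T(\Omega\cap B_{r+2})\le T(B)-c\beta(r+2).$$
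So $\beta(r+2)\le C\delta+C\beta(r)^{1+1/n}$. Since $(1+1/n)^n\ge2$, we obtain $\beta(2n+1)\le C\delta$ after $n$ steps.

Thus $\Omega\cap B_{2n+3}$ has measure at least $|B|-C\delta$ and torsion at least $T(B)-C\delta$. By exhaustion, so does some smooth open subset $U$, with a larger $C$. Dilate so that $|U|=|B|$. Then $\delta(U)\le C\delta$.

The first part of (F4) gives $\alpha(U)\le C\sqrt\delta$, so the second part applies and $\alpha(U)\le C\delta$. Translate so that $x_U=0$. This bounds the first term of (3.1).

Next, $\int|\nabla W|^2=n^2T(U)=-\int x\cdot\nabla W$ and $\int_B|x|^2=n^2T(B)$. Therefore
$$\int_U|\nabla H|^2=\int_U|x|^2-n^2T(U)=n^2\delta(U)+2\int_{U\triangle B}|q|\le C\delta .$$
Finally, $H^2=q^2$ on $\partial U$ and $q=0$ on $\partial B$, so
$$n\int_UH^2+2\int_UH\,x\cdot\nabla H=\Big(\int_U-\int_B\Big)\operatorname{div}(xq^2)\le C\delta .$$
Young's inequality gives $\int_UH^2\le C\delta$. ∎

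The dilation multiplies all eigenvalues by $1+O(\delta)$, which is harmless in all three theorems. In proving upper bounds we assume it has been made.

The next result places $\Omega$ between two balls, up to an error that can be much smaller than $\sqrt\delta$.

**Proposition 2.** Let $0<\sigma\le\frac12$, and put
$$t=\sqrt\delta\,\sigma^{-(n-2)/n}\quad(n\ge3),\qquad t=\sqrt{\delta\log(1/\sigma)}\quad(n=2).$$
If $t\le c$, there are radii $r_\pm=1+O(t)$ such that
$$|\Omega\setminus B_{r_+}|+\big[T(B_{r_-})-T(\Omega\cap B_{r_-})\big]\le C(\delta+\sigma\sqrt\delta).$$

*Proof.* It suffices to prove this for $U$. Note that $W$ is Lipschitz on $\mathbb R^n$.

*The outer ball.* For $\theta\in\partial B$, let $E(\theta)=\int_1^\infty(1_U|\nabla H|^2)(r\theta)\,dr$. Then $\int_{\partial B}E\le C\delta$. On $U\setminus B$ we have $-\partial_rW\ge1-|\nabla H|\ge\frac12-\frac12|\nabla H|^2$. Hence, for $r_0\ge1$,
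$$|\{r>r_0:r\theta\in U\}|\le2W(r_0\theta)+E(\theta).$$
Let $h>0$. If the segment $[1,1+h]\theta$ lies in $U$, use $r_0=1$. Otherwise use a zero of $W$ on this segment. In both cases
$$|\{r>1+h:r\theta\in U\}|\le(2W(\theta)-h)_++E(\theta).\tag{3.2}$$

The function $H_+$ vanishes on $B\setminus U$ and equals $W$ on $\partial B$. So $\|H_+\|^2_{H^1(B)}\le C\delta$. Take $p=2(n-1)/(n-2)$ if $n\ge3$, and $p=2+2\log(1/\sigma)$ if $n=2$. The Sobolev trace inequality, in Trudinger's form when $n=2$, gives
$$\|2W\|_{L^p(\partial B)}\le N:=C\sqrt{p\delta}.$$
Choose $h=N\sigma^{-(n-2)/n}$ if $n\ge3$, and $h=eN$ if $n=2$. Then $h\le Ct$ and
$$\int_{\partial B}(2W-h)_+\le N(N/h)^{p-1}\le C\sigma\sqrt\delta .$$
Integrating (3.2) and using $U\subset B_R$ proves the claim with $r_+=1+h$.

*The inner ball.* We use a De Giorgi type iteration. Let $v=\min\{(q-W)_+,\frac14\}$ and $V(a)=|\{v>a\}|$. By (3.1), $\int v^2\le C\delta$. For $0\le a<a'\le\frac14$, put
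$$f=\min\{(v-a)_+,a'-a\},\qquad Z=\{a<q<a'\}\setminus U,\qquad \mathcal E(a,a')=\int_{U\cap\{a<v<a'\}}|\nabla H|^2 .$$
Outside $U$ we have $\nabla f=-x1_Z$ almost everywhere, and $\frac12<|x|^2<1$ on $Z$. The identity $\int x\cdot\nabla f=-n\int f$ therefore gives
$$|Z|+\int|\nabla f|\le C\int f+C\int_U|\nabla f| .$$
By the Sobolev inequality, $\int f\le CV(a)^{1/n}\int|\nabla f|$. This term can be absorbed when $V(a)\le V_0$, for a small $V_0=V_0(n)$. Sobolev and Cauchy–Schwarz then give
$$|Z|+(a'-a)\,|\{v\ge a'\}|^{\frac{n-1}n}\le C\,V(a)^{1/2}\,\mathcal E(a,a')^{1/2}.\tag{3.3}$$

Let $a_i$ be the least $a\ge0$ with $V(a)\le4^{-i}V_0$. Then $a_i\le\frac14$ and $a_0\le C\sqrt\delta$. If $a_{i+1}>a_i$, then $|\{v\ge a_{i+1}\}|\ge4^{-i-1}V_0$, so (3.3) gives
$$a_{i+1}-a_i\le C\,2^{i(n-2)/n}\,\mathcal E(a_i,a_{i+1})^{1/2}.$$
These energies have sum at most $C\delta$. By Cauchy–Schwarz, $a:=a_{\lceil\log_2(1/\sigma)\rceil}$ satisfies $a\le Ct<\frac14$. Also $V(a)\le V_0\sigma^2$.

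Define $B_{r_-}=\{q>a\}$. Apply (3.3) with $a'=\frac14$, and use (3.1) on $\{q\ge\frac14\}$. This gives $|B_{r_-}\setminus U|\le C(\sigma\sqrt\delta+\delta)$.

The torsion function of $B_{r_-}$ is $(q-a)_+/n$. Testing with $\min\{W,(q-a)_+\}/n$ yields
$$n^2\big[T(B_{r_-})-T(U\cap B_{r_-})\big]\le\int|\nabla(q-a-W)_+|^2\le\int_U|\nabla H|^2+|B_{r_-}\setminus U|.\qquad∎$$

## 4. One-sided perturbations of the ball

As in [BC], we treat outer and inner perturbations separately. We count how many eigenvalues can cross a given level, using a finite-dimensional Birman–Schwinger bound:

$(*)$ *Let $\mathcal P>0$ and $\mathcal R\ge0$ be quadratic forms on a finite-dimensional space. There is a subspace of codimension at most $\operatorname{tr}(\mathcal P^{-1}\mathcal R)$ on whose nonzero vectors $\mathcal R<\mathcal P$.*

Indeed, at most $\operatorname{tr}(\mathcal P^{-1}\mathcal R)$ eigenvalues of $\mathcal P^{-1}\mathcal R$ are $\ge1$.

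For $n\ge3$, give each block the weight
$$\gamma_b=d_b+\mu_b^{(n-3)/2}+\int_0^1\frac{e_b(r)}{1-r}\,dr .$$
By (F3), $\sum_{\mu_b\le\Lambda}e_b(r)\le C\Lambda^{n/2}\min\{1,\Lambda(1-r)^2\}$. With (F5), this gives
$$\sum_{\mu_b\le\Lambda}\gamma_b\le C\Lambda^{n/2}\log\Lambda\qquad(\Lambda\ge2).\tag{4.1}$$

**Proposition 3.** Let $O$ be an open set of finite measure, let $k\ge1$, and let $0<s\le\mu_k$.

* (a) If $|O\setminus B|\le\tau$, then $\lambda_{k+m}(O)\ge\mu_k-s$.
* (b) If $T(B)-T(O\cap B)\le\tau$, then $\lambda_{k-m}(O)\le\mu_k+s$, provided $m<k$.

In each case $m\ge0$ is some integer satisfying
$$m\le C\tau k\Big(\frac{\sqrt{\mu_k}}s+\log\frac{2\mu_k}s\Big).\tag{4.2}$$
If $n\ge3$, it also satisfies, with $C_0=C_0(n)$,
$$m\le C\tau\mu_k\sum_{\mu_b\le C_0\mu_k}\frac{\gamma_b}{|\mu_b-\mu_k|+s}.\tag{4.3}$$

*Proof.* Let $\Lambda=C_0\mu_k$, with $C_0$ large. We first prove (a) and (b) with
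$$m\le C\sum_{\mu_j\le\Lambda}\frac{\rho_j}{|\mu_j-\mu_k|+s}\tag{4.4}$$
for suitable numbers $\rho_j$.

*Step 1: (a) holds with $\rho_j=\tau\mu_k$.* Let $f\in C_c^\infty(O)$ and $X=\int_{\mathbb R^n\setminus B}|\nabla f|^2$. Put $\iota(x)=x/\min\{1,|x|^2\}$. Fix a Lipschitz function $\chi$ equal to $0$ on $B_{1/2}$ and to $1$ outside $B$, and set $\bar f=\chi\cdot(f\circ\iota)$.

Then $\bar f\in H^1_0(O')$, where $O'=\{|x|>\frac13:\iota(x)\in O\}$ has measure at most $C\tau$. Also $\|\nabla\bar f\|^2\le C(X+\|\bar f\|^2)$. Require $\bar f$ to be orthogonal to the eigenfunctions of $O'$ with eigenvalue at most $\Lambda$. By (F1), this imposes at most $C\tau\Lambda^{n/2}$ linear conditions on $f$. Under these conditions,
$$\Lambda\|\bar f\|^2\le\|\nabla\bar f\|^2\le CX .$$

On $B$ write $f=u+h$, where $u=\Pi f=\sum_{\mu_j\le\Lambda}c_ju_j$ is the $L^2(B)$ projection. Then $h-\bar f\in H_0^1(B)$ and $h=(1-\Pi)(h-\bar f)+(1-\Pi)\bar f$. Hence
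$$\Lambda\int_Bh^2\le C\Big(\int_B|\nabla h|^2+X\Big).$$
These constants do not depend on $C_0$. Fix $C_0$ so large that
$$\mu_k\Big(\int_Bh^2+\int_{\mathbb R^n\setminus B}f^2\Big)\le\int_B|\nabla h|^2+\frac X2 .$$

Since $h\perp\Delta u$, we have $\int_B\nabla u\cdot\nabla h=\int_{\partial B}f\,\partial_ru$. Let $\omega(\theta)=|\{r>1:r\theta\in O\}|$. Then $\int_{\partial B}\omega\le\tau$ and $f(\theta)^2\le\omega(\theta)\int_1^\infty|\partial_rf(r\theta)|^2dr$. Therefore
$$2\Big|\int_{\partial B}f\,\partial_ru\Big|\le\frac X2+\mathcal R(u),\qquad \mathcal R(u):=2\int_{\partial B}\omega\,(\partial_ru)^2 .$$
Combining these estimates,
$$\int|\nabla f|^2-(\mu_k-s)\int f^2\ge\sum_{\mu_j\le\Lambda}(\mu_j-\mu_k+s)c_j^2-\mathcal R(u).$$

Impose $c_1=\dots=c_{k-1}=0$. By $(*)$ and Rellich's identity in (F5), the right side is nonnegative after a number of further conditions bounded by the right side of (4.4). The earlier $C\tau\Lambda^{n/2}\le C\tau k$ conditions obey the same bound, because each term with $j\le k$ in (4.4) is at least $\tau/2$. The min–max principle gives (a).

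*Step 2: (b).* Let $z=w_B-w_{O\cap B}$ and $\zeta=z/w_B\in[0,1]$. Then $\int|\nabla z|^2=T(B)-T(O\cap B)\le\tau$. Hardy's inequality gives
$$\int_B\big(\zeta^2+(1-|x|)^2|\nabla\zeta|^2\big)\le C\tau.\tag{4.5}$$
For $u=\sum_{j\le k}c_ju_j$, the quotient $u/w_B$ is smooth on $\overline B$, so $(1-\zeta)u\in H^1_0(O\cap B)$. These are torsional analogues of the test functions in [BC].

Let $E=\mu_k+s$, $Q(f)=\int(|\nabla f|^2-Ef^2)$ and $\mathcal P(u)=-Q(u)=\sum(E-\mu_j)c_j^2$. Since $\|(\Delta+E)u\|^2\le E\,\mathcal P(u)$,
$$2|Q(u,\zeta u)|\le\tfrac12\mathcal P(u)+2E\|\zeta u\|^2 .$$
Hence
$$Q\big((1-\zeta)u\big)\le-\tfrac12\mathcal P(u)+\mathcal R(u),\qquad\mathcal R(u):=\|\nabla(\zeta u)\|^2+E\|\zeta u\|^2 .$$
Testing the equation of $u_j$ with $\zeta^2u_j$ shows that $\mathcal R(u_j)\le3\rho_j$, where
$$\rho_j=\int_B\big(|\nabla\zeta|^2+\mu_k\zeta^2\big)u_j^2 .$$
By $(*)$, $Q((1-\zeta)u)<0$ for all nonzero $u$ in a space of dimension $k-m$, with $m$ as in (4.4). In particular $u\mapsto(1-\zeta)u$ is injective there, and (b) follows.

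*Step 3: proof of (4.2).* In both cases, (F3) and (4.5) show that the sum of the $\rho_j$ over a window $y\le\sqrt{\mu_j}<y+1$, with $y\le\sqrt\Lambda$, is at most $C\tau\mu_k^{(n+1)/2}$. Thus
$$m\le C\tau\mu_k^{(n+1)/2}\sum_{0\le i\le C\sqrt{\mu_k}}\frac1{s+i\sqrt{\mu_k}},$$
which gives (4.2).

*Step 4: proof of (4.3).* We need $\sum_{u_j\in b}\rho_j\le C\tau\mu_k\gamma_b$. This is clear in case (a).

In case (b), write $e_b=d_b\,r^{1-n}y(r)^2/|\partial B|$. Here $y(0)=y(1)=0$, $y'(1)^2=2\mu_b$, and
$$y''+\mathsf p\,y=0,\qquad \mathsf p(r)=\mu_b-(\nu^2-\tfrac14)r^{-2}.$$
Since $\nu\ge\frac12$, both $\mathsf p$ and $y'^2+\mathsf py^2$ are nondecreasing. So $y'^2\le2\mu_b$ where $\mathsf p\ge0$. On the initial interval where $\mathsf p<0$, the function $|y|$ is convex and increasing, so the same bound holds there.

Thus $e_b\le C\mu_bd_b(1-r)^2$ for $r\ge\frac12$. For $r\le\frac12$, (F3) gives $e_b\le C\mu_b^{(n-1)/2}$. By (4.5), $\int|\nabla\zeta|^2e_b\le C\tau\mu_k\gamma_b$.

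Finally, Cauchy–Schwarz along rays gives $r^{n-1}\int_{\partial B}z(r\theta)^2d\theta\le\tau(1-r)$. Therefore
$$\int\zeta^2e_b\le C\tau\int_0^1\frac{e_b(r)}{1-r}\,dr\le C\tau\gamma_b.\qquad∎$$

**Corollary 4.** Let $0<\tau\le\tau_0(n)$, let $L=\log2k$, and put
$$\Theta(k,\tau)=\min\big\{k^{1-1/n}L\,\tau,\ \ k^{-1/n}+\tau\log(1/\tau)\big\}.$$
In case (a), $\lambda_k(O)\ge\mu_k(1-C\Theta)$. In case (b), $\lambda_k(O)\le\mu_k(1+C\Theta)$.

*Proof.* Let $A=A(n)$ be large and $m_0=\lfloor A\tau k\log(1/\tau)\rfloor$. Choose $\tau_0$ so that $m_0\le k/2$. Apply Proposition 3 at the index $k'=k-m_0$ in case (a) and $k'=k+m_0$ in case (b), with $s=\max\{\sqrt{\mu_{k'}},\tau\mu_{k'}\}$. By (4.2), $m\le m_0$. By (F2),
$$|\mu_{k'}-\mu_k|\le C\mu_k\big(m_0/k+k^{-1/n}\big).$$
This proves the bound with the second entry of $\Theta$.

Let $c_1>0$ be a small constant. If $\tau kL\ge c_1$, the second entry is at most $C$ times the first, and we are done.

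If $\tau kL<c_1$, apply Proposition 3 at the index $k$ with $s=A\tau k\sqrt{\mu_k}$. Since $\log(2\mu_k/s)\le CL+\sqrt{\mu_k}/s$, (4.2) gives $m\le C(A^{-1}+c_1)$. For $A$ large and then $c_1$ small, we have $s\le\mu_k$ and $m=0$. This proves the bound with the first entry. ∎

## 5. Proof of Theorem A and of parts 1 and 3 of Theorem B

**Theorem A.** Apply Proposition 2, and then Corollary 4 to $\Omega/r_+$ and to $\Omega/r_-$. Provided $t\le c$,
$$|\lambda_k(\Omega)/\mu_k-1|\le C\big(t+\Theta(k,\tau)\big),\qquad\tau=C(\delta+\sigma\sqrt\delta).$$
Put
$$Y_1=\big(\delta\log\tfrac1\delta\big)^{1/n},\qquad Y_2=k^{\frac12-\frac1n}\sqrt{\delta L}=(\delta L)^{\frac1n}(\delta kL)^{\frac12-\frac1n}.$$

Suppose $\delta kL\le1$. Then $L\le C\log(1/\delta)$, so $Y_2\le CY_1$. Take $\sigma=\frac14(kL)^{-1/2}$. Then $t\le CY_2$ and $\tau\le C\sqrt{\delta/(kL)}$. The first entry of $\Theta$ is at most $CY_2$.

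Suppose $\delta kL>1$. Then $\log(1/\delta)\le CL$, so $Y_1\le CY_2$. Also $1/k\le C\delta\log(1/\delta)$. Take $\sigma=\sqrt\delta$. Then $t\le CY_1$ and $\tau=C\delta$. The second entry of $\Theta$ is at most $CY_1$.

In both cases $t\le CY_1\le c$ if $\delta_0$ is small. ∎

**Theorem B, part 1.** The upper bound follows from Theorem A, (2.1) and (1.1).

For the lower bound, let $\Omega$ be the disjoint union of $B_{1/2}$ and finitely many balls whose first eigenvalues exceed $4\mu_k$. Then $\lambda_1(\Omega)=4\mu_1$ and $\lambda_k(\Omega)=4\mu_k$. So $\mathcal C_n(k)\ge c\mu_k$. ∎

**Theorem B, part 3.** By part 1 we may assume that $k$ is large. Let $\Omega$ be the disjoint union of two balls, of radii $r=(\mu_1/\mu_{k-1})^{1/2}$ and $(1-r^n)^{1/n}$. Then $\varepsilon=\varepsilon(\Omega)$ is comparable to $1/k$.

The small ball has first eigenvalue $\mu_{k-1}$, so $\lambda_k(\Omega)\le(1+\varepsilon)\mu_{k-1}$. Using $\mu_k\le C\,\mathcal C_n(k)$, we get
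$$\mu_k-\mu_{k-1}\le\varepsilon\mu_k+C\,\mathcal C_n(k)\sqrt\varepsilon\le C\,\mathcal C_n(k)\,k^{-1/2}.$$
There are at most $C\Lambda$ distinct eigenvalues below $\Lambda$, so $\mu_k-\mu_{k-1}\ge c$ for infinitely many $k$. ∎

For these $k$ and $n\ge3$, the same sets satisfy $1-\lambda_k(\Omega)/\mu_k\ge c\,\varepsilon^{2/n}$. So the uniform exponent in Theorem A cannot exceed $2/n$.

## 6. Proof of part 2 of Theorem B

For $n=2$ the statement follows from part 1, so let $n\ge3$. We first show that most Bessel zeros do not lie in large, very tight clusters. The proof uses the determinant method of Bombieri and Pila [BP].

**Lemma 5.** Let $\eta,\eta'>0$. There are a finite union $I\subset(0,1)$ of compact intervals with $|I|\ge1-\eta'$, and constants $N,C'$, with the following property. For every $x\ge1$, at most $C'x^\eta$ blocks satisfy
$$\nu/j_{\nu,p}\in I\qquad\text{and}\qquad|j_{\nu,p}-x|\le x^{-N}.$$

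*Proof.* Here constants may depend on $\eta$ and $\eta'$, and we may assume that $x$ is large. Choose an integer $d\ge2$ with $2/(d+1)\le\eta$. Put $D=d^2$, $P=D(D-1)/2$ and $N=P+1$.

Let $\Phi(t)=(\sqrt{1-t^2}-t\arccos t)/\pi$. This function is transcendental, since $\Phi'=-\pi^{-1}\arccos$. So the $D$ analytic functions $t^a\Phi(t)^{a'}$, $0\le a,a'<d$, are linearly independent. Their Wronskian therefore has only isolated zeros in $(0,1)$. Choose $I$ in the interior of a finite union $I'\subset(0,1)$ of compact intervals avoiding these zeros.

Debye's expansion [O, Ch. 10] gives, uniformly for $t\in I'$,
$$\sqrt x\,J_{tx}(x)=\operatorname{Re}\big(e^{i(\pi x\Phi(t)-\pi/4)}A(t,1/x)\big)+O(x^{-N}),$$
where $A$ is smooth and $A(t,0)>0$. Put
$$\Phi_x(t)=\Phi(t)+x^{-1}\big(\tfrac14+\tfrac1\pi\arg A(t,1/x)\big).$$
Then $\Phi_x\to\Phi$ in $C^\infty(I')$ as $x\to\infty$.

Consider a block counted in the lemma, and write $j=j_{\nu,p}$. Since $J_\nu(j)=0$, the number $j\Phi_j(\nu/j)$ is within $O(x^{-N})$ of an integer. The map $x\mapsto x\Phi_x(\nu/x)$ has bounded derivative, so the same holds for $x\Phi_x(\nu/x)$. Thus $t=\nu/x$ lies in $I'$, and $(t,\Phi_x(t))$ is within $O(x^{-N})$ of the lattice $(2x)^{-1}\mathbb Z^2$. By the spacing of zeros in (F5), different counted blocks have different $\nu$. So these values of $t$ are $1/x$-separated.

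Suppose $D$ of them, $t_1<\dots<t_D$, lie in a subinterval of $I'$ of sufficiently small length $\rho$. Let $\mathcal D$ be the $D\times D$ determinant with entries $t_i^a\Phi_x(t_i)^{a'}$. By divided differences and the lower bound on the Wronskian, $|\mathcal D|$ is comparable to $\prod_{i<i'}(t_{i'}-t_i)$. Hence
$$cx^{-P}\le|\mathcal D|\le C\rho^P .$$
Replacing the points by the nearby lattice points changes $\mathcal D$ by $O(x^{-P-1})$. The new determinant $\mathcal D'$ therefore satisfies $0<|\mathcal D'|\le C\rho^P$.

But $(2x)^{d^2(d-1)}\mathcal D'$ is an integer. So $\rho\ge cx^{-d^2(d-1)/P}=cx^{-2/(d+1)}$. Covering $I'$ by intervals shorter than this proves the lemma. ∎

Let $K$ be large, $K\le k<2K$, and $\Lambda=2C_0\mu_{2K}$. For $0<s\le\mu_k/2$, put
$$N_k^+(s)=\#\{j\ge k:\mu_j\le\mu_k+s\},\qquad N_k^-(s)=\#\{j\le k:\mu_j\ge\mu_k-s\},$$
and define
$$F_k=\sup_{\pm,\,s}\ \frac1{N_k^\pm(s)}\sum_{\mu_b\le\Lambda}\frac{\gamma_b\,s}{|\mu_b-\mu_k|+s}.$$
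This number is finite and does not depend on $\Omega$. It is at least $\frac12$, because $\gamma_b\ge d_b$.

**Step 1: $\mathcal C_n(k)\le Ck^{2/n}F_k$.** Use Proposition 2 with $\sigma=\frac12$. Then $r_\pm=1+O(\sqrt\delta)$, and $\Omega/r_+$ and $\Omega/r_-$ satisfy the hypotheses of Proposition 3(a) and (b) with $\tau=C\sqrt\delta$. Let $s=A\tau\mu_kF_k$, with $A=A(n)$ large.

If $s>\mu_k/2$, then $F_k\sqrt\delta\ge c$ and (2.1) suffices.

Otherwise apply Proposition 3(b) at the index $k'=k+N_k^+(s)-1$. Since $|\mu_{k'}-\mu_k|\le s$, (4.3) gives
$$m\le C\tau\mu_kF_kN_k^+(s)/s<N_k^+(s).$$
So $k'-m\ge k$ and $\lambda_k(\Omega/r_-)\le\mu_k+2s$. Likewise, part (a) at the index $k-N_k^-(s)+1$ gives $\lambda_k(\Omega/r_+)\ge\mu_k-2s$.

In all cases $|\lambda_k(\Omega)-\mu_k|\le Ck^{2/n}F_k\,\lambda_1(\Omega)\sqrt\delta$, which proves the claim.

**Step 2: most indices are regular.** Fix $\eta,\eta'$, and take $I$ and $N$ from Lemma 5. Call a block *regular* if $\nu/j_{\nu,p}\in I$. Call an index regular if its block is.

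Let $X=\sqrt{\mu_{2K}}$. For fixed $\nu$, the set $\{x\in(\nu,X]:\nu/x\notin I\}$ consists of $O_I(1)$ intervals. Their total length is at most
$$\min\{X,X^2\eta'/\nu\}\le X(X\eta'/\nu)^{1/2}.$$
Sum over $\nu\le X$ and use the spacing of zeros. There are at most $C\sqrt{\eta'}X^2+O_I(X)$ irregular blocks with $j_{\nu,p}\le X$. Since $d_b\le CX^{n-2}$, at most $C\sqrt{\eta'}K+o(K)$ indices in $[K,2K)$ are irregular.

**Step 3: $F_k$ is small on average over regular indices.** In this step constants may depend on $\eta$ and $\eta'$. For each regular $k\in[K,2K)$, choose a sign and a number $s_k$ attaining at least $F_k/2$ in the supremum. Let $I_k$ be the closed interval with endpoints $\mu_k$ and $\mu_k\pm s_k$.

Divide these indices into classes according to three data:

* the sign;
* the power of two $i\le CK$ such that $i/2<N_k^\pm(s_k)\le i$;
* the residue of $k$ modulo $i$.

Within one class, indices differ by at least $i\ge N_k^\pm(s_k)$. So the intervals $I_k$ of one class are pairwise disjoint.

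Fix a class and a block $b$ with $\mu_b\le\Lambda$. Let $\rho=\Lambda^{-N/2}$. If $|\mu_k-\mu_b|>\rho$, then
$$\frac{s_k}{|\mu_b-\mu_k|+s_k}\le\int_{I_k}\frac{2\,dy}{|y-\mu_b|+\rho}.$$
By disjointness, these terms have sum at most $C\log K$.

The remaining indices of the class belong to distinct regular blocks, and satisfy $|\sqrt{\mu_k}-\sqrt{\mu_b}|\le\rho\le\mu_b^{-N/2}$. By Lemma 5 there are at most $CK^\eta$ of them. Hence
$$\sum_{k\in\text{class}}\frac{s_k}{|\mu_b-\mu_k|+s_k}\le CK^\eta .$$
Multiply by $\gamma_b$, sum over $b$, and use (4.1). This gives $\sum_{k\in\text{class}}F_k\le Ci^{-1}K^{1+\eta}\log K$. There are $2i$ classes for each $i$, and $O(\log K)$ values of $i$. Therefore
$$\sum_{k\in[K,2K)\ \text{regular}}F_k\le CK^{1+\eta}\log^2K .$$

**Conclusion.** By Markov's inequality, $F_k\le K^{2\eta}$ for all but $o(K)$ regular indices in $[K,2K)$. By Steps 1 and 2, the set $\{k:\mathcal C_n(k)>k^{2/n+3\eta}\}$ has upper density at most $C(n)\sqrt{\eta'}$. Since $\eta$ and $\eta'$ are arbitrary, part 2 follows. ∎

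## 7. Proof of Theorem C

Write $\mu=\mu_k=\kappa^2$, $g=g_k$ and $\vartheta=\kappa^{n+5}\delta$. By (F5), $M\le Ck^{1-2/n}$. We must show that the sum in (1.2) is $O(M\vartheta/g)$.

Theorem A gives
$$|\lambda_i(\Omega)-\mu_i|\le C\sqrt\vartheta\qquad(i\le k+M).\tag{7.1}$$
If $\vartheta\ge c_2g^2$, for a small constant $c_2$, this already proves the claim. So assume $\vartheta<c_2g^2$. By (7.1), the eigenvalues of $\Omega$ with indices outside $[k,k+M-1]$ are then at distance at least $g/2$ from $\mu$. We construct quasimodes and use a Temple–Kato type argument.

**Bounds on the eigenfunctions.** Let $\mathbf u=(u_k,\dots,u_{k+M-1})$, extended to $\mathbb R^n$ as a solution of $-\Delta\mathbf u=\mu\mathbf u$. Then $|\mathbf u|^2$ is a multiple of $r^{2-n}J_\nu(\kappa r)^2$.

The function $|J_\nu|$ attains its maximum before its first positive zero (Sonin). So $\sup_{\mathbb R^n}|\mathbf u|=\sup_B|\mathbf u|$. By (F3) and interior elliptic estimates at scale $1/\kappa$,
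$$|\nabla^l\mathbf u|^2\le C\kappa^{n-1+2l}\quad\text{on }\mathbb R^n,\qquad l=0,1,2 .$$
Since $\mathbf u=0$ on $\partial B$, the function $\mathbf v=\mathbf u/q$ is smooth and satisfies $\mu|\mathbf v|^2+|\nabla\mathbf v|^2\le C\kappa^{n+3}$ on $B_R$.

**Quasimodes.** Give $H^1(\Omega)$ the norm $\|f\|_*^2=\int_\Omega(|\nabla f|^2+\mu f^2)$. For $k\le i<k+M$, let $\varphi_i$ be the orthogonal projection of $u_i|_\Omega$ onto $H_0^1(\Omega)$, and put $\xi_i=u_i-\varphi_i$.

The components of $W\mathbf v$ lie in $H^1_0(\Omega)$. The difference $\mathbf u-W\mathbf v$ equals $-H\mathbf v$ on $U$ and $\mathbf u$ on $\Omega\setminus U$. So Lemma 1 gives
$$\sum_i\|\xi_i\|_*^2\le C\kappa^{n+3}\delta.\tag{7.2}$$
The projection satisfies $(-\Delta+\mu)\varphi_i=2\mu u_i$, that is, $(-\Delta-\mu)\varphi_i=2\mu\xi_i$. Hence
$$\sum_i\|(\Delta+\mu)\varphi_i\|^2_{L^2(\Omega)}\le C\vartheta.\tag{7.3}$$

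**Cancellation of the first-order term.** Let $Q(f)=\int_\Omega(|\nabla f|^2-\mu f^2)$. Since $Q(u_i,\varphi_i)=0$, we have $Q(\varphi_i)=Q(\xi_i)-Q(u_i)$.

The function $\Psi=|\nabla\mathbf u|^2-\mu|\mathbf u|^2$ is radial, has integral zero over $B$, and satisfies $|\Psi|+|\nabla\Psi|\le C\kappa^{n+2}$. Using $|U|=|B|$ and Lemma 1,
$$\sum_iQ(u_i)=\int(1_U-1_B)\big(\Psi-\Psi|_{\partial B}\big)+\int_{\Omega\setminus U}\Psi=O(\kappa^{n+2}\delta).$$
Together with (7.2), this gives $\sum_iQ(\varphi_i)=O(\vartheta)$.

**Projection onto the cluster.** Let $f_k,\dots,f_{k+M-1}$ be orthonormal eigenfunctions of $\Omega$ with these indices, and let $\Pi$ be the $L^2$ projection onto their span. By (7.3) and the gap $g/2$,
$$\sum_i\|(1-\Pi)\varphi_i\|^2\le C\vartheta/g^2,\qquad\sum_i\big|Q((1-\Pi)\varphi_i)\big|\le C\vartheta/g .\tag{7.4}$$
Thus $\sum_iQ(\Pi\varphi_i)=O(\vartheta/g)$.

Lemma 1 also gives $\int_{\Omega\triangle B}|\mathbf u|^2\le C\kappa^{n+1}\delta$. With (7.2) and (7.4), we obtain
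$$\sum_i\|\Pi\varphi_i-1_Bu_i\|^2_{L^2(\mathbb R^n)}\le C\vartheta/g^2 .$$
The functions $1_Bu_i$ are orthonormal. So all singular values of the square matrix $S_{ij}=\langle\varphi_i,f_j\rangle$ are $1+O(\sqrt\vartheta/g)$, and $\sum_iS_{ij}^2=1+O(\sqrt\vartheta/g)$ for each $j$. By (7.1),
$$\sum_iQ(\Pi\varphi_i)=\sum_j\big(\lambda_j(\Omega)-\mu\big)\sum_iS_{ij}^2=\sum_j\big(\lambda_j(\Omega)-\mu\big)+O(M\vartheta/g).$$
The left side is $O(\vartheta/g)$, which proves the theorem. ∎

## References

[AKN] M. Allen, D. Kriventsov, R. Neumayer, *Quantitative resolvent and eigenfunction stability for the Faber–Krahn inequality*, arXiv:2504.13053.

[BC] J. Bertrand, B. Colbois, *Capacité et inégalité de Faber–Krahn dans $\mathbb R^n$*, J. Funct. Anal. 232 (2006); arXiv:math/0504170.

[BDV] L. Brasco, G. De Philippis, B. Velichkov, *Faber–Krahn inequalities in sharp quantitative form*, Duke Math. J. 164 (2015); arXiv:1306.0392.

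[BLNP] D. Bucur, J. Lamboley, M. Nahon, R. Prunier, *Sharp quantitative stability of the Dirichlet spectrum near the ball*, arXiv:2304.10916.

[BP] E. Bombieri, J. Pila, *The number of integral points on arcs and ovals*, Duke Math. J. 59 (1989).

[GMR] A. Guerra, J. M. Machado, J. P. G. Ramos, *On the effective sharp stability of the Faber–Krahn inequality*, arXiv:2609.07772.

[MP] D. Mazzoleni, A. Pratelli, *Some estimates for the higher eigenvalues of sets close to the ball*, J. Spectr. Theory 9 (2019).

[O] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[S] C. D. Sogge, *Eigenfunction and Bochner Riesz estimates on manifolds with boundary*, Math. Res. Lett. 9 (2002); arXiv:math/0202032.

[V] A. de Villeroché, *Quantitative stability control of the full spectrum of the Dirichlet Laplacian by the second eigenvalue*, arXiv:2506.05870.

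[X] X. Xu, *Gradient estimates for the eigenfunctions on compact manifolds with boundary and Hörmander multiplier theorem*, Forum Math. 21 (2009).
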